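\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathcal{M}_b^+}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}

\title{Uniqueness for nonlinear Fokker--Planck equations with bounded drift and measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation
$$u_t-\Delta\beta(u)+\dv(D(x)b(u)u)=0,\qquad u(0)=\mu,$$
has a unique nonnegative distributional solution for every finite measure $\mu\ge0$ on $\R^d$, $d\ge1$. The main hypotheses are that $D$ and $b$ are bounded, that $\beta$ grows at most polynomially with $\beta'(r)\ge ar^{\alpha-1}$ for large $r$ and some $\alpha>1-\frac1d$, and that either $\dv D$ is a Radon measure or $|b(r)r|^2\le C\beta(r)$ near $0$. For $\alpha\ge1$, uniqueness holds among all nonnegative solutions whose mass is locally bounded in time. For $\alpha<1$, it holds among those that are also square integrable away from $t=0$. This answers a question of Barbu and R\"ockner and extends Pierre's theorem to equations with drift. For $\beta(r)=r^m$, $b\equiv1$, the result covers every bounded $D$ when $1-\frac1d<m\le2$. Neither threshold can be moved if $d\ge3$: existence can fail for $m<1-\frac1d$ and uniqueness can fail for $m>2$. As an application, the time marginals of the associated McKean--Vlasov SDE are unique for every initial law.
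\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

This paper is about nonnegative solutions to the nonlinear Fokker--Planck equation (NFPE)
\begin{equation}\label{eq}
\begin{array}{l}
u_t-\Delta\beta(u)+\dv(Db(u)u)=0\ \mbox{ in }(0,\infty)\times\R^d,\\
u(0,\cdot)=\mu,
\end{array}
\end{equation}
where $d\ge1$ and $\mu\ge0$ is a finite measure. We put $b^*(r)=b(r)r$ and work under the following hypotheses.
\begin{itemize}
\item[(i)] {\it $\beta\in C([0,\infty))\cap C^1((0,\infty))$, $\beta(0)=0$, $\beta'>0$ on $(0,\infty)$, and $\beta(r)=O(r^{1-1/d})$ as $r\to0$. There are $\alpha>1-\frac1d$, $N\ge1$ and $a,\bar a>0$ with}
\begin{equation}\label{hyp}
\beta'(r)\ge ar^{\alpha-1},\qquad ar^\alpha\le\beta(r)\le\bar ar^N,\qquad\forall r\ge1.
\end{equation}
\item[(ii)] {\it $D\in L^\infty(\R^d;\R^d)$, and $b:[0,\infty)\to\R$ is bounded and is locally Lipschitz on $(0,\infty)$.}
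\item[(iii)] {\it Either {\rm(a)} $\dv D$ is a locally finite signed measure, or {\rm(b)} $|b^*(r)|^2\le C\beta(r)$ for $0\le r\le1$.}
\end{itemize}
(The lower bound for $\beta$ in \eqref{hyp} follows from that for $\beta'$, after decreasing $a$.) For a probability measure $\mu$, \eqref{eq} governs the densities $u(t)$ of the time marginals of the McKean--Vlasov SDE
\begin{equation}\label{sde}
dX(t)=D(X(t))b(u(t,X(t)))dt+\left(\frac{2\beta(u(t,X(t)))}{u(t,X(t))}\right)^{\frac12}dW(t),
\end{equation}
where $X(0)$ has law $\mu$ and $\beta(0)/0:=0$.

V.~Barbu and M.~R\"ockner \cite[Theorem 5.2]{BR21} constructed a distributional solution to \eqref{eq} for measure data. They assumed that $d\ge3$, $\alpha\ge1$, $\beta\in C^2$, $\beta'(r)\ge a|r|^{\alpha-1}$, $|\beta(r)|\le C|r|^\alpha$, $0\le b\in C^1\cap C_b$, $D\in L^2\cap L^\infty$ and $0\le\dv D\in L^2+L^\infty$. These conditions imply (i), (ii), (iii)(a). In \cite[Remark 5.3]{BR21} they asked whether, for $\mu\ge0$, theirs is the only nonnegative solution, and noted that uniqueness would give the flow property. For $D\equiv0$, uniqueness among solutions that are bounded for positive times is a theorem of M.~Pierre \cite{Pi}. Its proof rests on the monotonicity in time of the Newtonian potential of $u$, which a drift destroys.

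The later uniqueness theorems for distributional solutions in \cite{BR23} and \cite{BLR} extend the work of H.~Brezis and M.G.~Crandall \cite{BC}. They allow signed solutions and a merely nondecreasing $\beta$. However, they concern solutions bounded up to $t=0$, and they assume locally that $|b^*(r)-b^*(s)|\le C|\beta(r)-\beta(s)|$, which fails for $\beta(r)=r^m$, $m>1$, $b\equiv1$. The $L^1$-contraction theorems of F.~Otto \cite{Ot}, J.~Carrillo \cite{Ca}, and B.~Fehrman and B.~Gess \cite{FG} concern weakly differentiable solutions with functions as initial data. Existence and boundedness results for rough drifts can be found in \cite{HKK,HKKP,KZ}. Nonuniqueness for certain unbounded drifts was proved by H.~L\"u \cite{Lu}. We know of no earlier uniqueness theorem for \eqref{eq} with degenerate diffusion, a rough drift and arbitrary measure data.

We answer the question of \cite{BR21} affirmatively under (i)--(iii) (Theorem \ref{main}). We also show that the bound $1-\frac1d$ cannot be lowered and that (iii) cannot be dropped (Theorem \ref{sharp}). The main new step is Lemma \ref{dyadic}. It shows that, above any fixed positive level, the effect of a bounded drift on the time scale $\tau$ is $O(\tau^\gamma)$ in $L^1$, whatever the initial measure. These errors are summable over dyadic scales, and so Pierre's theorem determines the behaviour of $u$ as $t\to0$.

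The results are stated in Section \ref{s2}. Section \ref{s3} treats regularity and existence, Section \ref{s4} the contraction property for positive times, and Section \ref{s5} the behaviour at $t=0$. The counterexamples are in Section \ref{s6}, and Section \ref{s7} returns to \eqref{sde}.

\medskip\noindent{\bf Notation.} We write $L^p=L^p(\R^d)$, with norm $|\cdot|_p$, and $H^{\pm1}=H^{\pm1}(\R^d)$. $\Mb$ is the cone of finite nonnegative Borel measures on $\R^d$, and $\|\mu\|=\mu(\R^d)$. Narrow convergence is convergence against bounded continuous functions. $B_R$ is the ball of radius $R$ about $0$, $|E|$ is the Lebesgue measure of $E$, and $Q_{\tau,T}=(\tau,T)\times\R^d$. Integrals with no indicated variable are in $x$, and double integrals are in $(t,x)$. We fix a radial probability density $\rho\in C_0^\infty(B_1)$, positive on $\overline B_{1/2}$, and set $\rho_\ve=\ve^{-d}\rho(\cdot/\ve)$. Finally,
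$$\X_\delta(r)=\min\Big(\frac{r^+}\delta,1\Big),\qquad\kappa=\frac d{2+(\alpha-1)d}.$$
Since $\alpha>1-\frac1d$, we have $0<\kappa<d$ and $\kappa(1-\alpha)<1$. We shall use the Faber--Krahn inequality
\begin{equation}\label{FK}
|f|_2\le C|\{f\ne0\}|^{1/d}\,|\nabla f|_2,\qquad f\in W^{1,1}_{\rm loc},\ |\{f\neq0\}|<\infty.
\end{equation}

\section{Distributional solutions to NFPE \eqref{eq}}\label{s2}

\begin{definition}\label{def}
Let $\mu\in\Mb$. A function $u\ge0$ is a {\it distributional solution} to \eqref{eq} if $u\in L^\infty(0,T;L^1)$ for all $T>0$, $\beta(u)\in L^1_{\rm loc}([0,\infty)\times\R^d)$, and
\begin{equation}\label{weak}
\iint\big(u\vf_t+\beta(u)\Delta\vf+b^*(u)D\cdot\nabla\vf\big)+\int\vf(0,\cdot)\,d\mu=0
\end{equation}
for all $\vf\in C_0^\infty([0,\infty)\times\R^d)$. If $\alpha\ge1$, every distributional solution is called {\it admissible}. If $\alpha<1$, we call it admissible when $u\in L^2(Q_{\tau,T})$ for all $0<\tau<T$.
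\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$ and assume {\rm(i), (ii)}. For each $\mu\in\Mb$, equation \eqref{eq} has an admissible solution. Every admissible solution has a version that is narrowly continuous on $[0,\infty)$, equals $\mu$ at $t=0$, and satisfies
\begin{gather}
|u(t)|_1=\|\mu\|,\qquad|u(t)|_\infty\le C(1+t^{-\kappa}),\qquad\forall t>0,\label{smooth}\\
\nabla\beta(u)\in L^2(Q_{\tau,T}),\qquad\forall\,0<\tau<T,\label{grad}
\end{gather}
where $C$ depends only on $d,\alpha,a$ and upper bounds for $\|\mu\|$ and $|D|_\infty\sup|b|$.

If {\rm(iii)} holds as well, the admissible solution $u(t)=S(t)\mu$ is unique and belongs to $C((0,\infty);L^1)$. Moreover, for $t,s>0$ and $\mu,\nu\in\Mb$,
\begin{gather}
S(t+s)\mu=S(t)S(s)\mu,\label{flow}\\
|(S(t)\mu-S(t)\nu)^+|_1\le\|(\mu-\nu)^+\|,\label{contr}
\end{gather}
and $S(t)\mu_n\to S(t)\mu$ in $L^1$ whenever $\mu_n\to\mu$ narrowly in $\Mb$.
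\end{theorem}

For $\beta(r)=r^m$ and $b\equiv1$, Hypothesis (i) means $m>1-\frac1d$, and (iii)(b) means $m\le2$. Both thresholds are optimal in the following sense.

\begin{theorem}\label{sharp}
Let $\beta(r)=r^m$ and $b\equiv1$.
\begin{itemize}
\item[\rm(a)] If $d\ge2$, $0<m<1-\frac1d$ and $D(x)=-x/|x|$ (so that $\dv D\in L^1_{\rm loc}$), then \eqref{eq} has no distributional solution for $\mu=\delta_0$.
\item[\rm(b)] If $d\ge3$ and $m>2$, there are a bounded $D$ and a continuous $u_0\ge0$, both compactly supported, such that \eqref{eq} has two different distributional solutions for $\mu=u_0\,dx$.
\end{itemize}
\end{theorem}

\begin{remark}
The distributional solutions above are the nonnegative solutions of \cite[Definition 5.1]{BR21} whose mass is locally bounded in time. This bound holds for the solutions constructed there and for all probability solutions. We do not treat signed measures, for which \cite{BR21} also proves existence. We leave open the endpoint $m=1-\frac1d$, the validity of Theorem \ref{sharp}(b) for $d\le2$, and whether the $L^2$ condition is needed when $\alpha<1$.
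\end{remark}

\section{Regularizing effect and existence}\label{s3}

Here we assume (i) and (ii). Let $u$ be an admissible solution, and put $z=\beta(u)$, $F=Db^*(u)$, $K=|D|_\infty\sup|b|$. Then
\begin{equation}\label{lin}
u_t=\Delta z-\dv F,\qquad|F|\le Ku.
\end{equation}
We fix an arbitrary $T>0$ and $M>0$ with $\|\mu\|\le M$ and $|u(t)|_1\le M$ a.e.\ on $(0,T)$. By \eqref{weak}, $u$ has a vaguely continuous measure-valued version with
\begin{equation}\label{weak2}
\int u(t)\vf=\int\vf\,d\mu+\int_0^t\!\!\int(z\Delta\vf+F\cdot\nabla\vf),\qquad\vf\in C_0^\infty(\R^d),\ t\ge0.
\end{equation}

\begin{lemma}\label{l1}
We have $u^2+uz\in L^1(Q_{\tau,T})$ for all $0<\tau<T$.
\end{lemma}

\begin{proof}
For $R\ge1$, the radial solution $\vf\in C_0^\infty(B_R)$ of $\Delta\vf=\rho_R-\rho$ satisfies $|\nabla\vf|\le C$ and $|\vf|\le CR$. Inserting it in \eqref{weak2} gives
\begin{equation}\label{poly}
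\int_0^T\!\!\int_{B_{R/2}}z\le CR^{d+1}.
\end{equation}
Thus $z$ is integrable against exponentially decaying weights.

Choose $g\in C^2([0,1];[0,2])$ with $g(0)=1$, $g'(0)=5$, $g(1)=0$. With $\sigma_d$ the area of the unit sphere, let
$$\Gamma_1(x)=\one_{B_1}(x)\int_{|x|}^1\frac{g(r)}{\sigma_dr^{d-1}}\,dr.$$
Since $-g'+2g+2<0$ near $0$,
$$\Delta\Gamma_1+2|\nabla\Gamma_1|+\Gamma_1\le-\delta_0+\frac{(-g'+2g+2)(|x|)}{\sigma_d|x|^{d-1}}\one_{B_1}\le-\delta_0+C_0\one_{B_1}.$$
Fix $R$ with $R^d\ge2eC_0M$, and set
$$\Gamma=R^{2-d}\Gamma_1(\cdot/R),\qquad\vartheta=eC_0R^{-d}\one_{B_R}*u.$$
Then $\vartheta\le\frac12$ and $|\vartheta(t)|_1\le C$. Let $\psi=\exp(-\nu\sqrt{1+|x|^2})$, with $\nu>0$ so small that $|\nabla\psi|\le\psi/R$ and $|\Delta\psi|\le\psi/R^2$. Denote convolution with $\rho_\ve$ by a subscript $\ve$, and put $f=\psi u_\ve$. As $\psi(x')\le e\psi(x)$ for $|x-x'|\le R$, we get
$$\Delta(\psi\,\Gamma*f)\le\psi\,(-f+C_0R^{-d}\one_{B_R}*f)\le\psi^2(\vartheta_\ve-u_\ve).$$
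The mollified equation \eqref{lin} therefore gives
$$\frac12\frac d{dt}\int f\,\Gamma*f+\int\psi^2z_\ve(u_\ve-\vartheta_\ve)\le C\int f\,(\Gamma+|\nabla\Gamma|)*f.$$
The integrations by parts are justified by \eqref{poly}. Here and below $C$ is independent of $\ve$ and $\nu$. Since $\Gamma+|\nabla\Gamma|\le C|x|^{1-d}$, splitting the kernel at $|x|=r$ yields
$$\int f\,(\Gamma+|\nabla\Gamma|)*f\le C\big(r|f|_2^2+r^{1-d}M^2\big),\qquad\forall r>0.$$
Let $\xi\in C_0^\infty((0,T);[0,1])$ and $\zeta=\xi^d$. We multiply the differential inequality by $\zeta$, integrate in $t$, and take $r=c\,\xi(t)$ with $c$ small. As $\zeta+|\zeta'|\le C\xi^{d-1}\one_{\{\xi>0\}}$,
$$\iint\zeta\psi^2z_\ve(u_\ve-\vartheta_\ve)\le\frac a4\iint\zeta f^2+C.$$
If $\alpha\ge1$, then $au\le z+a$, and so $a|f|_2^2\le\int\psi^2z_\ve u_\ve+aM$. If $\alpha<1$, then $\iint\zeta f^2\le\iint\zeta u^2<\infty$. In both cases, letting $\ve\to0$ and using Fatou's lemma and \eqref{poly}, we obtain
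$$\frac34\iint\zeta\psi^2zu\le C+\iint\zeta\psi^2z\vartheta<\infty.$$
Now $z\vartheta\le\frac12zu+\beta(1)\vartheta$, so $\iint\zeta\psi^2zu\le C$. Let $\nu\to0$. Since $T$ and $\xi$ are arbitrary, and $au^2\le zu+au$ when $\alpha\ge1$, the lemma follows.
\end{proof}

The next proof combines the regularizing effect of gradient flows in $H^{-1}$ \cite{Br} with the resolvent device of \cite{BC}.

\begin{lemma}\label{l2}
We have $\nabla z\in L^2(Q_{\tau,T})$ for all $0<\tau<T$.
\end{lemma}

\begin{proof}
Let $j(r)=\int_0^r\beta(s)ds$ and $J(t)=\int j(u(t))$. By Lemma \ref{l1}, $J\in L^1(\tau,T)$, $F\in L^2(Q_{\tau,T})$, and $z\one_{\{u>k\}}\in L^1(Q_{\tau,T})$ for each $k>0$. For $\ve,\lambda>0$ put
$$G=(\lambda-\Delta)^{-1}e^{\ve\Delta},\qquad\|g\|_G=|G^{1/2}g|_2,$$
$$E(t)=\int z\,(u-e^{\ve\Delta}u)^++2M|\lambda Gz(t)|_\infty.$$
The kernel of $\lambda G$ is a probability density that tends to $0$ uniformly as $\lambda\to0$. Using $z\le\beta(k)+z\one_{\{u>k\}}$ with $k$ small, and dominated convergence for the first term, we find
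\begin{equation}\label{err}
\lim_{\ve\to0}\lim_{\lambda\to0}\int_\tau^TE(t)\,dt=0.
\end{equation}
Fix $s$ outside a null set and let $g(t)=u(t)-u(s)$. The kernel of $G^{1/2}$ is a Schwartz function, so \eqref{lin} gives
\begin{align*}
\frac12\frac d{dt}\|g\|_G^2&=-\int z\,e^{\ve\Delta}g+\int g\,\lambda Gz+\int F\cdot\nabla Gg\\
&\le J(s)-J(t)+E(t)+|F(t)|_2\|g\|_G.
\end{align*}
We used $z(t)(e^{\ve\Delta}u(s)-u(t))\le e^{\ve\Delta}j(u(s))-j(u(t))$, which holds by convexity.

Let $\zeta\in C_0^\infty((\tau,T);[0,1])$ and, for small $h>0$,
$$\omega(h)^2=\sup_{0<h'\le h}\int\zeta(s)\|u(s+h')-u(s)\|_G^2\,ds<\infty.$$
Integrate the last inequality over $t\in(s,s+h')$, then against $\zeta(s)\,ds$. Since
$$\int\zeta(s)(J(s)-J(s+r))ds=\int(\zeta(s)-\zeta(s-r))J(s)ds\le Cr,$$
we get $\omega(h)^2\le Ch^2+Ch\,\omega(h)+C\int_\tau^TE\,dt$. Hence $\omega(h)^2\le Ch^2+C\int_\tau^TE\,dt$, with $C$ independent of $\ve,\lambda$. By \eqref{err} and Fatou's lemma,
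$$\int\zeta(s)\int|\xi|^{-2}|\widehat u(s+h,\xi)-\widehat u(s,\xi)|^2d\xi\,ds\le Ch^2.$$
So, on every strip $Q_{\tau,T}$, $u_t$ is the divergence of an $L^2$ field. Therefore $\Delta z=\dv V$ for some curl-free $V\in L^2(Q_{\tau,T})$. For a.e.\ $t$ the field $\nabla z(t)-V(t)$ is harmonic, and thus equal to its convolution with $\rho_R$. This convolution tends to $0$ as $R\to\infty$, because $z(t)\in L^1+L^\infty$. Hence $\nabla z=V$.
\end{proof}

We can now use a chain rule of Alt--Luckhaus type \cite{AL}.

\begin{lemma}\label{chain}
Let $\psi(\sigma,x)$ be bounded, measurable, Lipschitz in $\sigma$ uniformly in $x$, and independent of $\sigma$ for $\sigma\in[0,\ve]$. Here $\ve>0$, but $\ve=0$ is allowed if $z\in L^2(Q_{\tau,T})$. Assume that $\Xi=\psi(z,\cdot)\in L^2(\tau,T;H^1)$, and let $\Psi(r,x)=\int_0^r\psi(\beta(s),x)ds$. Then
$$\frac d{dt}\int\Psi(u,\cdot)=-\int(\nabla z-F)\cdot\nabla\Xi\quad\mbox{in }\mathcal D'(\tau,T).$$
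\end{lemma}

\begin{proof}
By \eqref{FK}, or by assumption if $\ve=0$, $y=(z-\ve)^+\in L^2(\tau,T;H^1)$. With $\delta_hf=f(\cdot+h)-f$, we have
$$|\delta_h\Psi(u,\cdot)-\Xi\,\delta_hu|\le C\,\delta_hy\,\delta_hu.$$
Divide by $h$. As $h\to0$, $h^{-1}\delta_hu\to\dv(\nabla z-F)$ in $L^2_{\rm loc}(\tau,T;H^{-1})$ and $\delta_hy\to0$ in $L^2_{\rm loc}(\tau,T;H^1)$. The claim follows.
\end{proof}

Only the values of $\psi$ for $0\le\sigma\le\sup z$ matter. If $\psi=\psi(\sigma)$ is nondecreasing and vanishes near $0$, Young's inequality gives
\begin{equation}\label{diss}
\frac d{dt}\int\Psi(u)+\frac12\int\psi'(z)|\nabla z|^2\le\frac{K^2}2\int\psi'(z)u^2.
\end{equation}

\begin{lemma}\label{l4}
For $0<t<T$, $|u(t)|_\infty\le C(1+t^{-\kappa})$, where $C=C(d,\alpha,a,K,M)$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Suppose first that the time interval is $(0,2)$, that $u\in L^2(Q_{0,2})$ and that $K\le1$. We claim that, for some $M_0=M_0(d,\alpha,a)>0$,
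\begin{equation}\label{claim}
M\le M_0\quad\Longrightarrow\quad u\le4\ \mbox{ on }Q_{1,2}.
\end{equation}
In proving this we may replace $\alpha$ by $\min(\alpha,1)$. Let
$$\ve=\min\Big(\frac\alpha2,\frac1d\Big),\qquad q=\frac2{\alpha-\ve},\qquad p=\alpha-\ve+\frac2d,$$
so that $p>1$ and $p\ge2-\alpha-\ve$. For $k\in[1,4]$ put
$$\Psi_k(r)=\int_0^r(k^{-\ve}-s^{-\ve})^+ds,\qquad g_k=(u^{1/q}-k^{1/q})^+.$$
By \eqref{diss} and \eqref{hyp},
\begin{equation}\label{dg}
\frac d{dt}\int\Psi_k(u)+c|\nabla g_k|_2^2\le C\int_{\{u>k\}}u^{2-\alpha-\ve}.
\end{equation}
Both $\Psi_k(u)$ and $g_k^q$ are at most $u\one_{\{u>k\}}$. For $k<l\le4$, on $\{u>l\}$ we have
$$\Psi_k(u)\ge c(l-k)^2u,\qquad g_k\ge c(l-k)u^{1/q}.$$
As $qp=2+\frac{2q}d$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\int g_k^{qp}\le C|\nabla g_k|_2^2\Big(\int g_k^q\Big)^{2/d}.
\end{equation}
Let $k_n=4-2^{1-n}$, $t_n=1-2^{-n}$ and $Y_n=\int_{t_n}^2\int_{\{u>k_n\}}u^p$. From \eqref{dg} and \eqref{GN} with $k=1$,
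$$Y_0\le CM^{2/d}\Big(M+\iint_{\{u>1\}}u^{2-\alpha-\ve}\Big)\le CM^{2/d}(M+Y_0).$$
The middle expression is finite, so $Y_0\le CM^{1+2/d}$ for small $M$. Next, \eqref{dg} with a cutoff in time gives
$$\operatorname*{ess\,sup}_{t>t_{n+1}}\int\Psi_{k_n}(u)+\int_{t_{n+1}}^2|\nabla g_{k_n}|_2^2\,dt\le C2^nY_n.$$
For $l=\frac12(k_n+k_{n+1})$ we have $g_l^q\le C4^n\Psi_{k_n}(u)$ and $|\nabla g_l|\le|\nabla g_{k_n}|$. Applying \eqref{GN} to $g_l$, we get $Y_{n+1}\le C^{n+1}Y_n^{1+2/d}$. Hence $Y_n\to0$ if $M$ is small, which proves \eqref{claim}.

We return to the original $\alpha$. For $t_0,\tau>0$ let $L=A\tau^{-\kappa}$, $\ell^2=\tau L^{\alpha-1}$ and
$$\widetilde u(t,x)=L^{-1}u(t_0+\tau t,\ell x).$$
Then $\widetilde u$ solves \eqref{lin} with the nonlinearity $L^{-\alpha}\beta(L\,\cdot)$, whose derivative obeys the bound in \eqref{hyp} if $L\ge1$. Its mass is at most $MA^{-d/(2\kappa)}$, and its drift constant is $K\tau/\ell=C_A\tau^{1-\kappa/d}$. Fix $A$ large, and then $\tau_0$ small. For $\tau\le\tau_0$, \eqref{claim} gives $u\le4A\tau^{-\kappa}$ on $Q_{t_0+\tau,t_0+2\tau}$ whenever $t_0+2\tau\le T$. By vague continuity the resulting bound holds for every $t$.
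\end{proof}

\begin{lemma}\label{l5}
With constants depending only on $d,\alpha,a,\bar a,N,K,M,\tau,T$,
\begin{equation}\label{tail}
\int_\tau^T|\nabla z|_2^2\,dt\le C,\qquad|\{z>2s\}\cap Q_{0,T}|\le Cs^{-1-\frac2{dN}},\quad\forall s\ge\bar a.
\end{equation}
Moreover, $z\one_{\{u>1\}}\in L^1(Q_{0,T})$ and
\begin{equation}\label{growth}
\int_0^T\!\!\int_{B_R}z=O(R)\quad\mbox{as }R\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
For the first bound, take $\psi(\sigma)=(\sigma-\ve)^+$ in \eqref{diss}, use Lemma \ref{l4}, and let $\ve\to0$.

For the second, take $\psi(\sigma)=\X_s(\sigma-s)$. Then $\psi'(z)u^2\le Cu^{2-\alpha}\one_{\{u>1\}}$. The integral of this over $Q_{0,T}$ is bounded, by Lemma \ref{l4} and $\kappa(1-\alpha)<1$. Hence $\int_0^T|\nabla\psi(z)|_2^2\,dt\le C/s$. Since $|\{z(t)>s\}|\le Cs^{-1/N}$, the bound follows from \eqref{FK}.

Together with $|\{u(t)>1\}|\le M$, this gives $z\one_{\{u>1\}}\in L^1(Q_{0,T})$. Finally, $\int_{B_R}z\one_{\{u\le1\}}\le C\int_{B_R}u^{1-1/d}\le CR$.
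\end{proof}

Take $\vf(\cdot/R)$ in \eqref{weak2}, where $\vf=1$ near $0$, and let $R\to\infty$. By \eqref{growth} the mass is conserved, and so $u$ is narrowly continuous on $[0,\infty)$. We may therefore take for $M$ any positive upper bound for $\|\mu\|$. This proves \eqref{smooth} and \eqref{grad}.

\begin{lemma}\label{comp}
Let $\beta_n,D_n,b_n$ satisfy {\rm(i), (ii)}, with the constants in \eqref{hyp} and the bounds on $D_n,b_n$ independent of $n$. Assume that $\beta_n\to\beta$ and $b_n^*\to b^*$ locally uniformly on $[0,\infty)$, $D_n\to D$ a.e., and $\mu_n\to\mu$ narrowly. If $u_n$ are corresponding admissible solutions, then a subsequence converges a.e.\ to an admissible solution to \eqref{eq}.
\end{lemma}

\begin{proof}
On each $Q_{\tau,T}$ the $u_n$ are uniformly bounded, $\beta_n(u_n)$ is bounded in $L^2(\tau,T;H^1_{\rm loc})$, and $\partial_tu_n$ is bounded in $L^2(\tau,T;H^{-1})$. Along a subsequence, $u_n\to u$ weak-star in $L^\infty(Q_{\tau,T})$ for all $\tau,T$. For $0\le\vf\in C_0^\infty(Q_{\tau,T})$, the Aubin--Lions lemma gives $\vf u_n\to\vf u$ in $L^2(\tau,T;H^{-1})$. Thus $\iint\vf(u_n-u)\beta_n(u_n)\to0$, and so
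$$\iint\vf\,(u_n-u)(\beta(u_n)-\beta(u))\to0.$$
As $\beta$ is strictly increasing, a further subsequence converges a.e. By \eqref{tail}, the $\beta_n(u_n)$ are locally equi-integrable up to $t=0$, while $\int_0^\tau|u_n|_1dt\le C\tau$. We can therefore pass to the limit in \eqref{weak}. The limit is bounded for $t\ge\tau$ and has bounded mass, so it is admissible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} (existence).} For $n\ge2$ let $\theta_n$ be a smooth probability density supported in $(\frac1n,\frac2n)$. Put
\begin{gather*}
\beta_n(r)=\frac rn+\int(\beta(r+s)-\beta(s))\theta_n(s)ds,\qquad b_n(r)=\int b(r+s)\theta_n(s)ds,\\
D_n=D*\rho_{1/n},\qquad\mu_n=(\one_{B_n}\mu)*\rho_{1/n}.
\end{gather*}
These data are smooth, $\beta_n'\ge\frac1n$, and the assumptions of Lemma \ref{comp} hold. By \cite[Ch.~V, Theorem 8.1]{LSU}, the corresponding problem has a classical solution $u_n$, bounded in the parabolic H\"older norm of order $2+\gamma$ on each strip $[0,T]\times\R^d$. As a solution of a linear uniformly parabolic equation in divergence form, $u_n$ is nonnegative, has Gaussian decay and conserves mass. In particular, it is admissible and lies in $C([0,\infty);L^1)$. Lemma \ref{comp} yields an admissible solution to \eqref{eq}. We refer to the $u_n$ as the {\it classical approximations}.\hfill$\Box$

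\section{The $L^1$-contraction for positive times}\label{s4}

This is the only place where (iii) is used. We double the time variable as in \cite{Ot} and cut off the values near $u=0$ as in \cite{FG}.

\begin{lemma}\label{kato}
Assume {\rm(i)--(iii)}, and let $u,v$ be admissible solutions with arbitrary initial data. Then $u,v\in C((0,\infty);L^1)$, and $t\mapsto|(u(t)-v(t))^+|_1$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $z=\beta(u)$, $y=\beta(v)$, $F=Db^*(u)$, $G=Db^*(v)$, and fix $0\le\vf\in C_0^\infty(\R^d)$. For small $\ve>0$ let $g(\sigma)=\X_\ve(\sigma-\ve)$ and
$$H(r)=\int_0^rg(\beta(s))ds,\qquad P(\sigma)=\int_0^\sigma g'(s)b^*(\beta^{-1}(s))ds.$$
Then $\sup|P|\to0$ as $\ve\to0$, and $g'(z)F\cdot\nabla z=D\cdot\nabla P(z)$. Under (iii)(a), $\dv(\vf D)$ is a finite measure, and so
\begin{equation}\label{ca}
\Big|\int\vf D\cdot\nabla f\Big|\le C_\vf|f|_\infty,\qquad\forall f\in H^1_{\rm loc}\cap L^\infty.
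\end{equation}
Under (iii)(b),
\begin{equation}\label{cb}
g'(z)|F|^2\le C\one_{\{\ve<z<2\ve\}}\to0\quad\mbox{pointwise as }\ve\to0.
\end{equation}

{\it Step 1.} For $0\le\zeta\in C_0^\infty(0,\infty)$ we show that
\begin{equation}\label{vac}
\lim_{\ve\to0}\iint\zeta\vf\,g'(z)|\nabla z|^2=0.
\end{equation}
Lemma \ref{chain} with $\Xi=g(z)\vf$ gives
$$\iint\zeta\vf\,g'(z)\nabla z\cdot(\nabla z-F)=\iint\big(\zeta'\vf H(u)-\zeta g(z)(\nabla z-F)\cdot\nabla\vf\big).$$
As $\ve\to0$, $H(u)\to u$ and $g(z)\to\one_{\{u>0\}}$. Since $\nabla z=F=0$ a.e.\ on $\{u=0\}$, the right-hand side tends to $0$ by \eqref{lin}. Under (a), the term containing $F$ on the left tends to $0$ by \eqref{ca}. Under (b), it is bounded by half the integral in \eqref{vac} plus $o(1)$, by \eqref{cb}. This proves \eqref{vac}, and the same holds for $y$.

{\it Step 2.} We now evaluate $u,z,F$ at time $t$ and $v,y,G$ at time $s$, with $(t,s)$ in a compact subset of $(0,\infty)^2$. Let $\chi=\X_\delta(z-y)$ and
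$$A_\delta=\int_0^ug(\beta(r))\X_\delta(\beta(r)-y)dr,\qquad B_\delta=\int_v^\infty g(\beta(r))\X_\delta(z-\beta(r))dr.$$
Lemma \ref{chain}, applied in each time variable, gives
\begin{align*}
\partial_t\int A_\delta\vf+\partial_s\int B_\delta\vf={}&-\int(\nabla z-F)\cdot\nabla(g(z)\chi\vf)\\
&+\int(\nabla y-G)\cdot\nabla(g(y)\chi\vf).
\end{align*}
The terms in which the gradient falls on $\chi$ add up to
$$-\frac1\delta\int_{\{0<z-y<\delta\}}\vf\,\big(g(z)\nabla(z-y)+V\big)\cdot\nabla(z-y),$$
where $V=(g(z)-g(y))\nabla y-g(z)F+g(y)G$. The function $g\cdot(b^*\circ\beta^{-1})$ is Lipschitz on bounded intervals, so $|V|\le C_\ve|z-y|(1+|\nabla y|)$. These terms are thus at most
$$C_\ve\int_{\{0<z-y<\delta\}}\vf\,(1+|\nabla y|)|\nabla(z-y)|,$$
which tends to $0$ in $L^1_{\rm loc}(dt\,ds)$ as $\delta\to0$. Both $A_\delta$ and $B_\delta$ tend to $(H(u)-H(v))^+$. Hence, in the sense of distributions in $(t,s)$,
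\begin{align*}
(\partial_t+\partial_s)&\int(H(u)-H(v))^+\vf\le\int\vf g'(y)|\nabla y|^2+I_\ve\\
&-\int_{\{z>y\}}\big(g(z)(\nabla z-F)-g(y)(\nabla y-G)\big)\cdot\nabla\vf,
\end{align*}
where
\begin{align*}
I_\ve&=\int_{\{z>y\}}\vf\,\big(g'(z)F\cdot\nabla z-g'(y)G\cdot\nabla y\big)\\
&=\int\vf D\cdot\nabla\big(P(\max(z,y))-P(y)\big).
\end{align*}
We have $I_\ve\to0$ in $L^1_{\rm loc}(dt\,ds)$. Under (a) this follows from \eqref{ca}, and under (b) from \eqref{cb} and \eqref{vac}. Letting $\ve\to0$ and using \eqref{vac} again, we get
\begin{align*}
(\partial_t+\partial_s)\int(u-v)^+\vf&\le\int(z-y)^+\Delta\vf+\int_{\{z>y\}}(F-G)\cdot\nabla\vf\\
&\le\int\big(z|\Delta\vf|+K(u+v)|\nabla\vf|\big).
\end{align*}
Replace $\vf$ by $\vf(\cdot/R)$, with $\vf(0)=1$, and let $R\to\infty$. By \eqref{growth}, $(\partial_t+\partial_s)|(u(t)-v(s))^+|_1\le0$. Testing with $\zeta(t)$ times a mollifier in $t-s$, we conclude that $|(u(t)-v(t))^+|_1$ is a.e.\ equal to a nonincreasing function.

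{\it Step 3.} Apply this to $u$ and $u(\cdot+h)$. For a.e.\ $t>2\tau$,
$$|u(t+h)-u(t)|_1\le\frac1\tau\int_\tau^{2\tau}|u(s+h)-u(s)|_1ds.$$
The left-hand side is lower semicontinuous in $t$, by narrow continuity, so this holds for all $t>2\tau$. The right-hand side tends to $0$ with $h$. Thus $u$, and likewise $v$, is in $C((0,\infty);L^1)$, and the lemma follows.
\end{proof}

\section{Uniqueness for a measure as initial datum}\label{s5}

By Lemma \ref{kato}, it remains to show that two solutions with the same initial measure are close in $L^1$ at small times. We use the following result.

\begin{theorem}[Pierre {\cite[Theorem 1]{Pi}}]\label{pierre}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz, with $\phi(0)=0$. Let $w_1,w_2\ge0$ solve $w_t=\Delta\phi(w)$ in $\mathcal D'(Q_{0,T})$. Assume that $w_i,\phi(w_i)\in L^1(Q_{0,T})$ and $w_i\in L^\infty(Q_{\tau,T})$ for all $\tau\in(0,T)$. If $w_1(t)-w_2(t)\to0$ in $\mathcal D'(\R^d)$ as $t\to0$, then $w_1=w_2$.
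\end{theorem}

Fix $k\in(0,1]$, put $\beta_k(r)=\beta(k+r)-\beta(k)$, and consider
\begin{equation}\label{ref}
w_t=\Delta\beta_k(w).
\end{equation}
This equation satisfies (i)--(iii) with $D=0$, so Sections \ref{s3} and \ref{s4} apply to it. Since $\beta_k$ is locally Lipschitz on $[0,\infty)$, Lemma \ref{l5} gives $\beta_k(w)\in L^1(Q_{0,T})$ for every admissible solution $w$. By Theorem \ref{pierre}, equation \eqref{ref} has exactly one admissible solution for each initial measure.

\begin{lemma}\label{dyadic}
Assume {\rm(i), (ii)}. Let $u$ and $w$ be admissible solutions to \eqref{eq} and \eqref{ref}, with arbitrary initial data of mass at most $M$. Set
$$\Phi(\tau)=\frac1\tau\int_\tau^{2\tau}|(u(t)-k-w(t))^+|_1\,dt.$$
There are $C,\gamma,\tau_0>0$, depending only on $d,\beta,k,K,M$, such that
$$\Phi(2\tau)\le\Phi(\tau)+C\tau^\gamma,\qquad\forall\tau\in(0,\tau_0].$$
\end{lemma}

\begin{proof}
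We may replace $\alpha$ by $\min(\alpha,1)$, and define $\kappa$ accordingly. Then $\beta'(r)\ge cr^{\alpha-1}$ for $r\ge k$. Put
$$v=k+w,\qquad y=\beta(v),\qquad z=\beta(u),\qquad F=Db^*(u),\qquad Q=Q_{\tau/2,5\tau}.$$
For small $\tau$, \eqref{smooth} gives $u,v\le\Lambda:=C\tau^{-\kappa}$ on $Q$. Lemma \ref{chain} applies to $w$ with $\ve=0$. For every nondecreasing Lipschitz $\psi$ on $[k,\Lambda]$ with $\psi(k)=0$, it yields
\begin{equation}\label{dv}
\iint_Q\nabla y\cdot\nabla\psi(v)\le M\psi(\Lambda).
\end{equation}

{\it Step 1: time regularity of $v$.} We claim that, for $0<\lambda\le1$ and $|h|\le\tau/2$,
\begin{equation}\label{mod}
\frac1\tau\int_\tau^{4\tau}\!\!\int_{\{u(t)>k\}}|v(t+h)-v(t)|\le C\Big(\lambda+\frac{|h|\,|\log\tau|}{\lambda\tau}\Big).
\end{equation}
Let $I=[r_1,r_2]\subset[k,\Lambda]$ and $\ell=\beta(r_2)-\beta(r_1)$. Let $E_I$ be the set of $(t,x)\in Q_{\tau,4\tau}$ for which the whole of $I$ lies between $v(t,x)$ and $v(t+h,x)$. Put $\Pi(r)=\X_\ell(\beta(r)-\beta(r_1))$. Taking $\psi=\Pi$ and $\psi=\X_{|I|}(\cdot-r_1)$ in \eqref{dv}, we get
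\begin{equation}\label{dI}
\iint_Q\one_I(v)|\nabla y|^2\le M\ell,\qquad\iint_Q\one_I(v)\nabla y\cdot\nabla v\le M|I|.
\end{equation}
So $\pi^t=\Pi(v(t+h))-\Pi(v(t))$ satisfies $|\pi^t|\le1$ and $\int_\tau^{4\tau}|\nabla\pi^t|_2^2\,dt\le4M/\ell$.

Let $\Theta(k)=0$, and let $\Theta'$ be the symmetric tent function of height $1$ supported on $I$. Then $\Theta(r_2)-\Theta(r_1)=|I|/2$ and $|\Theta''|\le2\one_I/|I|$. For a.e.\ fixed $t$, Lemma \ref{chain} with $\Xi=\Theta'(v)\pi^t$ gives
\begin{align*}
\int\big(&\Theta(v(t+h))-\Theta(v(t))\big)\pi^t\\
&=-\int_t^{t+h}\!\!\int\big(\Theta'(v)\nabla y\cdot\nabla\pi^t+\pi^t\,\Theta''(v)\nabla y\cdot\nabla v\big)\,dx\,ds,
\end{align*}
where $v,y$ on the right are taken at time $s$. The integrand on the left is nonnegative, and it equals $|I|/2$ on $E_I$. Integrating over $t\in(\tau,4\tau)$ and using \eqref{dI}, we obtain
\begin{equation}\label{cross}
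\tfrac12|I|\,|E_I|\le|h|(M\ell)^{1/2}(4M/\ell)^{1/2}+2M|h|=4M|h|.
\end{equation}
Note that $\ell$ cancels, so no upper bound for $\beta'$ is needed.

Now let $I_j=[k(1+\lambda)^j,k(1+\lambda)^{j+1}]$, $j\ge0$. At most $C|\log\tau|/\lambda$ of these intervals lie in $[k,\Lambda]$. Summing over those, we have
$$|v(t+h)-v(t)|\le2\lambda\max(v(t),v(t+h))+\sum_j|I_j|\one_{E_{I_j}}.$$
Since $|\{u(t)>k\}|\le M/k$, the maximum has integral at most $3M$ over $\{u(t)>k\}$. Thus \eqref{cross} implies \eqref{mod}.

{\it Step 2: an approximate contraction.} For small $\eta>0$, $r\ge0$ and $r'\ge k$, let
$$\chi(r,r')=\X_1\Big(\frac{\beta(r)-\beta(r')}{\eta\,(r')^\alpha}\Big).$$
Then $\chi(r,r')=0$ for $r\le r'$. By the lower bound on $\beta'$, there is $C_1$ such that $\chi(r,r')=1$ for $r\ge(1+C_1\eta)r'$, provided $C_1\eta\le1$.

We evaluate $u,z,F$ at time $t$ and $v,y$ at time $s$, with $t,s\in(\tau/2,5\tau)$, and put
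$$A=\int_0^u\chi(r,v)dr,\qquad B=\int_v^\infty\chi(u,r)dr.$$
The two properties of $\chi$ give
\begin{equation}\label{mis}
|A-(u-v)^+|+|B-(u-v)^+|\le2C_1\eta u.
\end{equation}
The function $\chi(u,v)$ vanishes outside $\{u>k\}$, so Lemma \ref{chain} applies in both time variables. It gives
$$\partial_t\int A+\partial_s\int B=-\int(\xi-F)\cdot\nabla\chi(u,v),\qquad\xi=\nabla(z-y).$$
Let $\delta=\eta v^\alpha$. On $E=\{0<z-y<\delta\}$ we have $\nabla\chi=\delta^{-1}(\xi-\chi\nabla\delta)$ and $k\le v<u\le2v$. Outside $E$, $\nabla\chi=0$ a.e. By the inequality $-(\xi-p)\cdot(\xi-q)\le\frac14|p-q|^2$,
\begin{align*}
-(\xi-F)\cdot\nabla\chi&\le\one_E\,\frac{|F|^2+|\nabla\delta|^2}{2\delta}\\
&\le\frac C\eta\,u^{2-\alpha}+C\eta\,\nabla y\cdot\nabla\log v.
\end{align*}
Consequently,
\begin{equation}\label{AB}
\partial_t\int A+\partial_s\int B\le\frac{C\Lambda^{1-\alpha}}\eta+C\eta\int\nabla y\cdot\nabla\log v.
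\end{equation}

{\it Step 3: choice of parameters.} Let $\zeta$ be the piecewise linear function supported on $[\tau,4\tau]$ with nodes $\zeta(\tau)=\zeta(4\tau)=0$, $\zeta(2\tau)=1$. Then
$$\Phi(2\tau)-\Phi(\tau)=-\int\zeta'(t)\,|(u(t)-v(t))^+|_1\,dt.$$
For $0<\theta\le\tau/2$ let $\omega$ be a smooth probability density supported in $(-\theta,\theta)$ with $\int|\omega'|dt\le C/\theta$. We test \eqref{AB} with $\zeta(t)\omega(t-s)$.

By \eqref{mis}, replacing $A$ and $B$ by $(u(t)-v(s))^+$ costs at most $C\eta\tau/\theta$. After this replacement the terms containing $\omega'$ cancel. Next we replace $v(s)$ by $v(t)$. This changes the integrand only on $\{u(t)>k\}$, so the cost is controlled by \eqref{mod}. The last term of \eqref{AB} is estimated by \eqref{dv} with $\psi=\log(\cdot/k)$. Altogether,
$$\Phi(2\tau)-\Phi(\tau)\le C\Big(\frac{\eta\tau}\theta+\lambda+\frac{\theta|\log\tau|}{\lambda\tau}+\frac{\tau^\sigma}\eta+\eta|\log\tau|\Big),$$
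where $\sigma=1-\kappa(1-\alpha)>0$. Choose $\lambda=\tau^{\sigma/4}$, $\theta=\lambda^2\tau$ and $\eta=\lambda^3$. The right-hand side is then at most $C\tau^{\sigma/4}|\log\tau|$, and the lemma holds with $\gamma=\sigma/5$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} (continued).} Assume (i)--(iii). Let $u$ be an admissible solution to \eqref{eq}, and let $w$ be the admissible solution to \eqref{ref} with the same initial measure $\mu$.

For $s>0$ let $w^s$ solve \eqref{ref} with initial datum $u(s)\in L^1\cap L^\infty$. Its classical approximations have no drift, so their $L^2$ norms decrease in time. Hence $|w^s(t)|_2\le|u(s)|_2$. Together with narrow continuity, this gives $w^s(t)\to u(s)$ in $L^2$ as $t\to0$, and then in $L^1$ by conservation of mass. Also $u(s+t)\to u(s)$ in $L^1$, by Lemma \ref{kato}.

Thus, for the pair $u(s+\cdot)$, $w^s$, we have $\Phi(\tau)\to0$ as $\tau\to0$. Summing Lemma \ref{dyadic} over the scales $2^{-n}\tau$, we get
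$$\frac1\tau\int_\tau^{2\tau}|(u(s+t)-k-w^s(t))^+|_1\,dt\le C_k\tau^\gamma,\qquad\tau\le\tau_0,$$
with $C_k$ and $\tau_0$ independent of $s$. As $s\to0$, $u(s)\to\mu$ narrowly. By Lemma \ref{comp} and uniqueness for \eqref{ref}, $w^s\to w$ a.e.\ along a sequence. By Fatou's lemma,
\begin{equation}\label{layer}
\frac1\tau\int_\tau^{2\tau}|(u(t)-k-w(t))^+|_1\,dt\le C_k\tau^\gamma.
\end{equation}
Since $u(t)$ and $w(t)$ have the same mass,
$$|u(t)-w(t)|_1=2|(u(t)-w(t))^+|_1\le2|(u(t)-k-w(t))^+|_1+2\int\min(u(t),k).$$
Now let $u_1,u_2$ be admissible solutions with initial measure $\mu$. The function $w$ is the same for both, so \eqref{layer} gives
$$\limsup_{\tau\to0}\frac1\tau\int_\tau^{2\tau}|u_1(t)-u_2(t)|_1\,dt\le2\sum_{i=1}^2\ \sup_{0<t\le1}\int\min(u_i(t),k).$$
The families $\{u_i(t):0\le t\le1\}$ are narrowly compact, hence tight. So the right-hand side tends to $0$ as $k\to0$. By Lemma \ref{kato}, $|u_1(t)-u_2(t)|_1$ is nonincreasing, and therefore $u_1=u_2$.

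Uniqueness implies \eqref{flow}. The classical approximations for $\mu$ and $\nu$ satisfy
\begin{equation}\label{capp}
|(u_n(t)-v_n(t))^+|_1\le|(\mu_n-\nu_n)^+|_1\le\|(\mu-\nu)^+\|,
\end{equation}
by Lemma \ref{kato} applied to the smooth coefficients. Letting $n\to\infty$ gives \eqref{contr}.

Finally, let $\mu_n\to\mu$ narrowly in $\Mb$. By Lemma \ref{comp} and uniqueness, every subsequence has a further subsequence with $S(\cdot)\mu_n\to S(\cdot)\mu$ a.e. The masses converge, so the convergence holds in $L^1$ for a.e.\ $t$. By Lemma \ref{kato} it then holds for all $t>0$.\hfill$\Box$

\section{Proof of Theorem \ref{sharp}}\label{s6}

\noindent{\bf Proof of (a).} Suppose that $u$ is a distributional solution, with $|u(t)|_1\le M$ on $(0,1)$. Let $0\le\eta\in C_0^\infty(B_1)$ equal $1$ near $0$, and put $\vf(x)=|x|\,\eta(x/r)$. Then $|\Delta\vf|\le C|x|^{-1}\one_{B_r}$. By H\"older's inequality,
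$$\int u^m|\Delta\vf|\le C\int_{B_r}\frac{u^m}{|x|}\le CM^mr^{d(1-m)-1}\le\frac12$$
if $r$ is small. Approximating $|x|$ by $\sqrt{\ve+|x|^2}$ and using dominated convergence, we see that \eqref{weak2} holds for this $\vf$.

The function $D\cdot\nabla\vf$ agrees a.e.\ with a function in $C_0^\infty(\R^d)$ that equals $-1$ near $0$. Hence $\int u(t)D\cdot\nabla\vf\to-1$ as $t\to0$ outside a null set. Since $\vf(0)=0$, \eqref{weak2} gives $\int u(t)\vf<0$ for small $t>0$. This contradicts $u,\vf\ge0$.\hfill$\Box$

\medskip\noindent{\bf Proof of (b).} We build three disjoint branching networks that accumulate on one Cantor set. The flux carried by the first can be returned by either of the other two. For pure transport, self-similar counterexamples to uniqueness go back to M.~Aizenman \cite{Ai}.

{\it Step 1: the networks.} Since $m>2$, there is $\lambda\in(0,\frac12)$ with
\begin{equation}\label{lam}
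2^{-d}\lambda^{1-d}\le\lambda^{1/(m-1)}.
\end{equation}
Let $\mathcal C=[0,1]^d$. Let $f_j(x)=\lambda x+c_j$, $1\le j\le2^d$, map $\mathcal C$ onto the cubes of side $\lambda$ concentric with its $2^d$ dyadic subcubes. For a word $\omega=j_1\dots j_n$ of length $|\omega|=n\ge0$, put $f_\omega=f_{j_1}\circ\dots\circ f_{j_n}$ and $\mathcal C_\omega=f_\omega(\mathcal C)$. The set
$$V={\rm int}\,\mathcal C\setminus\bigcup_{|\omega|=2}\mathcal C_\omega$$
is open and connected. The sets $f_\omega(V)$ and $f_{\omega'}(V)$ are disjoint unless $\omega=\omega'$ or one word extends the other by a single letter.

We choose connected finite unions of segments $T_1,T_2,T_3\subset V$ one after another. Given $T_l$ for $l<i$, let $Z$ be the union of all $T_l$, $f_j(T_l)$ and $f_j^{-1}(T_l)$. As $d\ge3$, the open set $V\setminus Z$ is connected. Pick $p_i\in{\rm int}\,\mathcal C\setminus\bigcup_j\mathcal C_j$ such that $p_i$ and all $f_j(p_i)$ lie outside $Z$. Let $T_i\subset V\setminus Z$ join these points.

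Let $O_i$ be the open $\ve$-neighbourhood of $T_i$. For small $\ve$ we have $O_i\subset V$ and, for $i\ne l$ and all $j$, $O_i\cap O_l=O_i\cap f_j(O_l)=\emptyset$. It follows that the open sets $\Omega_i=\bigcup_\omega f_\omega(O_i)$ are pairwise disjoint. Put
$$u_i(x)={\rm dist}(x,\R^d\setminus\Omega_i)^{1/(m-1)}.$$
Then $u_i$ is continuous and $|\nabla u_i^m|\le\frac m{m-1}u_i$ a.e.

{\it Step 2: the fluxes.} Let $\nu_0$ be the probability measure on $\bigcap_n\bigcup_{|\omega|=n}\mathcal C_\omega$ with $\nu_0(\mathcal C_\omega)=2^{-d|\omega|}$, and let $\nu=(\one_{\mathcal C_1}-\one_{\mathcal C_2})\nu_0$. Then $\nu\ne0$ and $\nu(\mathcal C)=0$.

Put $\vf_i=\rho_\ve(\cdot-p_i)$ and $\vf_{i,\omega}=\lambda^{-d|\omega|}\vf_i\circ f_\omega^{-1}$. The function $\vf_{i,j}-\vf_i\in C_0^\infty(O_i)$ has mean zero, and $O_i$ is connected. Hence $\vf_{i,j}-\vf_i=\dv Y_{ij}$ for some $Y_{ij}\in C_0^\infty(O_i;\R^d)$. Define
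$$Y_i=\sum_\omega\sum_j\nu(\mathcal C_{\omega j})\,\lambda^{(1-d)|\omega|}\,Y_{ij}\circ f_\omega^{-1}.$$
By \eqref{lam}, the term indexed by $\omega$ is bounded by $C\lambda^{|\omega|/(m-1)}$. On its support, $u_i\ge c\lambda^{|\omega|/(m-1)}$. Each point lies in at most two of these supports. So the series converges uniformly and $|Y_i|\le Cu_i$.

The divergence of the partial sum over $|\omega|<n$ telescopes to $\sum_{|\omega|=n}\nu(\mathcal C_\omega)\vf_{i,\omega}$, which tends to $\nu$ in $\mathcal D'(\R^d)$. Thus $\dv Y_i=\nu$ for $i=1,2,3$.

{\it Step 3: two solutions.} Define
$$D=\frac{\nabla u_1^m+Y_1}{u_1}\ \mbox{ on }\Omega_1,\qquad D=\frac{\nabla u_i^m-Y_i}{u_i}\ \mbox{ on }\Omega_i,\ i=2,3,$$
and $D=0$ elsewhere. Then $D$ is bounded, and $\dv(Du_i)-\Delta u_i^m$ equals $\nu$ for $i=1$ and $-\nu$ for $i=2,3$. Since the $\Omega_i$ are disjoint, $u_1+u_2$ and $u_1+u_3$ are stationary solutions to \eqref{eq}, whereas $u_1$ is not.

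Hypotheses (i) and (ii) hold. Let $U_1,U_2,U_3$ be limits, along a common subsequence, of the classical approximations with initial data $u_1$, $u_1+u_2$ and $u_1+u_3$. Inequality \eqref{capp} involves only the smooth coefficients, and it gives $U_1\le\min(U_2,U_3)$.

Suppose that $U_i\equiv u_1+u_i$ for both $i=2$ and $i=3$. Then $U_1\le u_1$, and conservation of mass forces $U_1\equiv u_1$. This is impossible, because $u_1$ is not stationary. So, for $i=2$ or $i=3$, the functions $U_i$ and $u_1+u_i$ are different solutions with the same initial datum.\hfill$\Box$

\section{The McKean--Vlasov equation}\label{s7}

We pass from \eqref{eq} to \eqref{sde} by the superposition principle, following \cite{BR20}.

\begin{theorem}\label{mv}
Assume {\rm(i)--(iii)}, and let $\mu$ be any probability measure on $\R^d$, $d\ge1$.
\begin{itemize}
\item[\rm(a)] For every $T>0$, equation \eqref{sde} has a weak solution on $[0,T]$ with continuous paths, initial law $\mu$ and marginal densities $S(t)\mu$, $0<t\le T$.
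\item[\rm(b)] Let $X$ be any weak solution on $[0,T]$ with initial law $\mu$ and marginal densities $u(t)$, $t>0$, such that $\beta(u)\in L^1_{\rm loc}([0,T]\times\R^d)$. If $\alpha<1$, assume also that $u\in L^2(Q_{\tau,T})$ for all $\tau\in(0,T)$. Then $u(t)=S(t)\mu$ for $0<t\le T$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u=S(\cdot)\mu$. It is a narrowly continuous probability solution to the linear Fokker--Planck equation with diffusion coefficient $\beta(u)/u$ and drift $Db(u)$. By \eqref{growth},
$$\int_0^T\!\!\int\frac{\beta(u)+|x|\,|Db^*(u)|}{(1+|x|)^2}<\infty.$$
Under this condition, \cite[Theorem 1.1]{BRS} provides a solution to the corresponding martingale problem with marginals $u(t)dx$. This gives (a).

In (b), It\^o's formula shows that $u$ satisfies \eqref{weak2} on $[0,T]$. The estimates of Section \ref{s3} apply on $(0,T)$, so $u(T)\in L^1\cap L^\infty$. The proofs in Sections \ref{s4} and \ref{s5} use the solutions only up to the time at which they are compared. Hence $u(t)=S(t)\mu$ for $t<T$, and for $t=T$ by narrow continuity.
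\end{proof}

\begin{remark}
Theorem \ref{mv} determines the one-dimensional time marginals, and with them the coefficients of \eqref{sde}. Uniqueness of the law of $X$ on path space would also require uniqueness for the linearized equation with measure data, which is not proved here. For bounded initial densities, see \cite{BLR,BR23}.
\end{remark}

\end{document}
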